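# Sharp Morrey–Sobolev inequalities by averaging over rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two sharp Morrey–Sobolev inequalities of Kristály, Mester and Mezei on Finsler manifolds with nonnegative Ricci curvature and Euclidean volume growth. We apply Hölder's inequality on each ray leaving a maximum point of the function, and then average over the rays. The only curvature input is Bishop's monotonicity of the Jacobian of the exponential map. No isoperimetric inequality, symmetrization or optimal transport is used. The method also decides when equality can occur, and it gives the same sharp constants on MCP(0,n) spaces.

## 1. Introduction

Let $(M,F)$ be a connected, noncompact, complete, reversible Finsler manifold of dimension $n\ge2$, with distance $d$ and Busemann–Hausdorff measure $m$. As in [9], $\mathrm{Ric}_n\ge0$ means that the Ricci curvature is nonnegative and the mean covariation ($S$-curvature) vanishes. Riemannian manifolds with $\mathrm{Ric}\ge0$ are a special case. Write $|Du|=F^*(Du)$ and

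$$
\theta=\mathsf{AVR}_F=\lim_{R\to\infty}\frac{m(B(x,R))}{\omega_nR^n},\qquad V=\omega_n\theta ,
$$

where $\omega_n$ is the volume of the Euclidean unit ball. The limit does not depend on $x$. For $p>n$ put

$$
p'=\frac p{p-1},\qquad \alpha=\frac1n-\frac1p,\qquad \beta=\frac{p-n}{p-1},\qquad \eta=\frac1{1+\alpha}=\frac{np}{np+p-n}.
$$

With $\mathsf B$ the Euler beta function, define

$$
T=n^{-1/p}V^{-1/n}\beta^{-1/p'},\qquad
K=n^{-1}V^{-1/n}\,\mathsf B\!\left(\tfrac\beta n,\,p'+1\right)^{1/p'},\qquad
C=(1+\alpha)\,\alpha^{\eta-1}K^\eta .
$$

**Theorem 1** (Kristály–Mester–Mezei [9, Theorems 1.1 and 1.2]). *Suppose that $\mathrm{Ric}_n\ge0$, $\theta>0$ and $p>n$. Then every $u\in C_0^\infty(M)$ satisfies*

$$
\|u\|_\infty\le T\,m(\operatorname{supp}u)^{\alpha}\,\|Du\|_p, \tag{1}
$$

$$
\|u\|_\infty\le C\,\|u\|_1^{1-\eta}\,\|Du\|_p^{\eta}. \tag{2}
$$

*Both constants are sharp on every such manifold.*

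Here $T$ and $C$ are exactly the constants $\mathsf T_F^{\sf MS}$ and $\mathsf C_F^{\sf MS}$ of [9]. To compare the formulas, use $\eta=\frac{np'}{n+p'}$, $1+\alpha=\frac1n+\frac1{p'}$ and $\frac\beta n=\frac{1-n}np'+1$.

### Previous results

The Euclidean case is due to Talenti [16]. Kristály [5] showed that such inequalities force volume non-collapsing when $\mathrm{Ric}\ge0$. The proof of (1) and (2) in [9] rests on four results:

1. Ohta's theorem that $\mathrm{Ric}_n\ge0$ implies the curvature-dimension condition CD(0,n) [12].
2. The sharp isoperimetric inequality of Balogh and Kristály [1], proved by Brendle [2] in the Riemannian case.
3. A Pólya–Szegő inequality, obtained by symmetrization, Morse approximation and the coarea formula.
4. Talenti's Euclidean inequalities.

Kristály [7] later treated sharp Gagliardo–Nirenberg inequalities and their borderline cases, including Morrey's, on CD(0,N) spaces. That work uses the Pólya–Szegő inequality of Nobili and Violo [10], which again rests on sharp isoperimetry. For the Sobolev inequality with $p<n$ there are proofs by optimal transport that avoid symmetrization [6, 8]. All proofs of Theorem 1 that I know pass through isoperimetry and rearrangement.

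### What is new

Section 2 proves Theorem 1 in full, without any of the four results above. The first three are replaced by Lemma 2, a few lines in polar coordinates. The fourth is replaced by a one-variable Hölder inequality, which is proved here as well.

Section 3, which is not needed for Theorem 1, contains two by-products. One is a short treatment of the equality case. The other is an extension to MCP(0,n) spaces, which appears to be new. The Pólya–Szegő and Hardy inequalities of [9] are separate statements, and are neither used nor reproved.

Several ingredients have earlier sources. Estimating a function by integrating along lines through a point is the classical approach to Morrey's inequality in $\mathbb R^n$. Lemma 2 is a weighted form of the observation of Shen [14] and Ordway–Stephens–Yang [13] that the rays from a point fill at least the fraction $\theta$ of the Euclidean volume. The extremal profiles are Talenti's, and the rescaling argument for sharpness follows [9].

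## 2. Proof of Theorem 1

### 2.1. A probability measure on rays

Fix $x\in M$. For $\xi$ in the unit sphere $S=\{F=1\}\subset T_xM$, let $\gamma_\xi(r)=\exp_x(r\xi)$, and let $c(\xi)\in(0,\infty]$ be its cut time. The geodesic $\gamma_\xi$ is a *ray* if $c(\xi)=\infty$.

Normalize Lebesgue measure on $T_xM$ so that $\{F<1\}$ has volume $\omega_n$. In polar form it equals $n\omega_nr^{n-1}dr\,d\sigma(\xi)$, where $\sigma$ is a probability measure on $S$. For $0<r<c(\xi)$, let $j(r,\xi)$ be the Jacobian of $\exp_x$ at $r\xi$, with respect to this measure and $m$. Put $j(r,\xi)=0$ for $r\ge c(\xi)$.

We use two textbook facts; see [15, Chapter 16]. The first is integration in polar coordinates: for Borel $f\ge0$,

$$
\int_Mf\,dm=n\omega_n\int_S\int_0^\infty f(\gamma_\xi(r))\,j(r,\xi)\,r^{n-1}dr\,d\sigma(\xi). \tag{3}
$$

The second is Bishop's inequality:

$$
j(\cdot,\xi)\ \text{is nonincreasing, and}\ \ j(0^+,\xi)=1. \tag{4}
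$$

We recall why (4) holds. As the $S$-curvature vanishes, $r^{n-1}j=\det A$ before the cut time. Here $A$ is the matrix of normal Jacobi fields in a parallel orthonormal frame, with $A(0)=0$ and $A'(0)=I$. The matrix $U=A'A^{-1}$ is symmetric, so the Jacobi equation gives, for $y=(\det A)^{1/(n-1)}$,

$$
(n-1)\frac{y''}y=-\mathrm{Ric}(\dot\gamma_\xi)-\operatorname{tr}(U^2)+\frac{(\operatorname{tr}U)^2}{n-1}\le0 .
$$

Thus $y$ is concave and $y\sim r$ at $0$. Hence $j=(y/r)^{n-1}$ satisfies (4).

Let $\lambda$ be the measure $nVr^{n-1}dr$ on $[0,\infty)$, so that $\lambda([0,\rho))=V\rho^n$.

**Lemma 2.** *There is a probability measure $\mathbb P$ on $S$, concentrated on directions of rays, such that for all Borel $f\ge0$,*

$$
\mathbb E\int_0^\infty f\circ\gamma_\xi\,d\lambda\le\int_Mf\,dm. \tag{5}
$$

*Proof.* By (4), the limit $j_\infty(\xi)=\lim_{r\to\infty}j(r,\xi)$ exists, and $j_\infty\le j\le1$. It vanishes unless $\gamma_\xi$ is a ray. By (3) and dominated convergence,

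$$
\theta=\lim_{R\to\infty}\int_S\int_0^1j(Rt,\xi)\,nt^{n-1}dt\,d\sigma=\int_Sj_\infty\,d\sigma .
$$

So $d\mathbb P=\theta^{-1}j_\infty\,d\sigma$ is a probability measure. Replacing $j$ by $j_\infty$ in (3) gives (5). ∎

### 2.2. The inequalities on one ray

**Lemma 3.** *Let $g:[0,\infty)\to\mathbb R$ be absolutely continuous with compact support, and suppose that $G=\|g'\|_{L^p(\lambda)}<\infty$. Then*

$$
|g(0)|\le T\,\lambda(\{g\ne0\})^\alpha\,G
\qquad\text{and}\qquad
|g(0)|\le C\,\|g\|_{L^1(\lambda)}^{1-\eta}\,G^\eta .
$$

*Equality holds, respectively, for*

$$
g_1(r)=(1-r^\beta)_+\qquad\text{and}\qquad g_2(r)=\int_r^\infty(1-t^n)_+^{1/(p-1)}\,t^{\beta-1}dt .
$$

*Proof.* Note that $\beta-1=-\frac{n-1}{p-1}$ and $\beta/p'=n\alpha$. For $\rho>0$ and continuous $\varphi\ge0$ on $[0,1]$, Hölder's inequality with the weight $nVr^{n-1}$ therefore gives

$$
\int_0^\rho|g'(r)|\,\varphi(r/\rho)\,dr\le n^{-1/p}V^{-1/n}\left(\int_0^1\varphi(t)^{p'}t^{\beta-1}dt\right)^{1/p'}(V\rho^n)^\alpha\,G. \tag{6}
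$$

Equality holds if $|g'|$ is a multiple of $\varphi(r/\rho)^{1/(p-1)}r^{\beta-1}\mathbf 1_{(0,\rho)}$.

For the first inequality, assume $g(0)\neq0$. Take $\varphi=1$, and let $\rho$ be the first zero of $g$. Then

$$
|g(0)|\le\int_0^\rho|g'|\,dr\le T(V\rho^n)^\alpha G\le T\,\lambda(\{g\ne0\})^\alpha G .
$$

Every step is an equality for $g_1$.

For the second inequality, take $\varphi(t)=1-t^n$, let $\rho>0$ be arbitrary, and put $s=V\rho^n$. Integration by parts gives

$$
g(0)=\frac1s\int_0^\rho g\,d\lambda-\int_0^\rho g'(r)\,\varphi(r/\rho)\,dr .
$$

Since $\int_0^1\varphi^{p'}t^{\beta-1}dt=\frac1n\mathsf B(\frac\beta n,p'+1)$, inequality (6) yields

$$
|g(0)|\le\frac Ls+Ks^\alpha G,\qquad L=\|g\|_{L^1(\lambda)}. \tag{7}
$$

For $g\not\equiv0$, the right side is smallest when $s^{1+\alpha}=L/(\alpha KG)$, and its minimum is $CL^{1-\eta}G^\eta$. For $g=g_2$, equality holds in (7) at $\rho=1$, so this minimum equals $g_2(0)$. ∎

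### 2.3. Averaging

Let $u\in C_0^\infty(M)$. Choose $x$ with $|u(x)|=\|u\|_\infty$, and take $\mathbb P$ from Lemma 2. Along each ray, $g_\xi=u\circ\gamma_\xi$ has compact support, $|g_\xi(0)|=\|u\|_\infty$, and $|g_\xi'|\le|Du|\circ\gamma_\xi$. Put

$$
W_\xi=\lambda(\{g_\xi\ne0\}),\qquad L_\xi=\int|g_\xi|\,d\lambda,\qquad Q_\xi=\int|g_\xi'|^p\,d\lambda .
$$

Applying (5) to $f=\mathbf 1_{\{u\ne0\}}$, $f=|u|$ and $f=|Du|^p$ gives

$$
\mathbb EW\le m(\operatorname{supp}u),\qquad \mathbb EL\le\|u\|_1,\qquad \mathbb EQ\le\|Du\|_p^p. \tag{8}
$$

On a probability space, Hölder's inequality gives $\mathbb E[Y^aZ^b]\le(\mathbb EY)^a(\mathbb EZ)^b$ whenever $Y,Z\ge0$, $a,b>0$ and $a+b\le1$. Our exponents satisfy

$$
\alpha+\frac1p=\frac1n\le1,\qquad (1-\eta)+\frac\eta p=\frac\eta n\le1 .
$$

Taking expectations in Lemma 3, we obtain

$$
\begin{aligned}
\|u\|_\infty&\le T\,\mathbb E\big[W^\alpha Q^{1/p}\big]\le T\,(\mathbb EW)^\alpha(\mathbb EQ)^{1/p},\\
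\|u\|_\infty&\le C\,\mathbb E\big[L^{1-\eta}Q^{\eta/p}\big]\le C\,(\mathbb EL)^{1-\eta}(\mathbb EQ)^{\eta/p}.
\end{aligned}
$$

By (8), these imply (1) and (2).

### 2.4. Sharpness

Suppose that (1) holds with a constant $T'$, or (2) with a constant $C'$. By mollification in charts, it then holds for compactly supported Lipschitz functions. Indeed, the approximations converge uniformly and in $W^{1,p}$, and their supports lie in arbitrarily small neighbourhoods of the original support.

Fix $x$ and write $d_x=d(x,\cdot)$. For every $t>0$ we have $R^{-n}m(\{d_x/R<t\})\to Vt^n=\lambda([0,t))$ as $R\to\infty$. Approximating from above and below by step functions, we get

$$
R^{-n}\int_Mh(d_x/R)\,dm\longrightarrow\int h\,d\lambda \tag{9}
$$

for every bounded, compactly supported $h$ with finitely many discontinuities.

Let $g=\min\{g_i,g_i(\varepsilon)\}$, where $i\in\{1,2\}$ and $0<\varepsilon<1$. This function is Lipschitz and piecewise $C^1$, with support $[0,1]$. At a corner, let $|g'|$ denote the larger of the two absolute one-sided slopes. The function $u_R=g(d_x/R)$ satisfies

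$$
\|u_R\|_\infty=g(0),\qquad \operatorname{supp}u_R\subset\{d_x\le R\},\qquad |Du_R|\le R^{-1}|g'|(d_x/R).
$$

Insert $u_R$ in the assumed inequality, and apply (9) with $h=\mathbf 1_{[0,1]}$, $h=g$ and $h=|g'|^p$. The powers of $R$ cancel, because $n/p-1=-n\alpha$ and $1-\eta=\alpha\eta$. In the limit,

$$
g(0)\le T'\,V^\alpha\|g'\|_{L^p(\lambda)},\qquad\text{respectively}\qquad g(0)\le C'\,\|g\|_{L^1(\lambda)}^{1-\eta}\|g'\|_{L^p(\lambda)}^\eta .
$$

Take $i=1$ in the first case and $i=2$ in the second, and let $\varepsilon\to0$. The equality cases of Lemma 3 give $T'\ge T$ and $C'\ge C$. This completes the proof of Theorem 1. ∎

## 3. Two by-products

### 3.1. Equality

It is asked in [9, Section 4.2] whether the existence of an extremal forces $\theta=1$ in the Finsler case. Rigidity of this kind has since been obtained from the equality case of the Pólya–Szegő inequality [10, 7]. Here it can be read off from Lemma 2.

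**Proposition 4.** *Under the assumptions of Theorem 1, inequalities (1) and (2) hold for all continuous, compactly supported $u\in W^{1,p}(M)$. Each of them has a nonzero extremal in this class if and only if $\theta=1$.*

*Proof.* Choose $x$ as in Section 2.3. Polar coordinates are a diffeomorphism on $\{0<r<c(\xi)\}$, and $\mathbb P\ll\sigma$. Continuous Sobolev functions are locally absolutely continuous on almost every coordinate line. Hence, almost surely, $g_\xi$ is locally absolutely continuous on $(0,\infty)$, with $|g'_\xi|\le|Du|\circ\gamma_\xi$ a.e. By (5) and (6), $g_\xi'$ almost surely lies in $L^p(\lambda)$ and in $L^1(dr)$. So $g_\xi$ is absolutely continuous up to $0$, and Section 2.3 applies unchanged.

Suppose that $u\not\equiv0$ gives equality in (1) or (2). Then (5) is an equality for $f=\mathbf 1_{\{u\ne0\}}$ or $f=|u|$, respectively. Both functions are integrable and positive near $x$. Therefore $j(r,\xi)=j_\infty(\xi)$ for almost all $(r,\xi)$ with $r$ small. By (4), $j_\infty=1$ $\sigma$-a.e., and so $\theta=\int j_\infty\,d\sigma=1$.

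Conversely, if $\theta=1$, then $j(\cdot,\xi)\equiv1$ for $\sigma$-a.e. $\xi$. By (3), the map $d_x$ pushes $m$ forward to $\lambda$. The functions $g_1(d_x)$ and $g_2(d_x)$ are $W^{1,p}$-limits of their Lipschitz truncations. By Lemma 3, they give equality in (1) and (2), respectively. ∎

### 3.2. Spaces with the measure contraction property

Now let $n>1$ be real. Let $(X,d)$ be a complete separable geodesic space, with a Borel measure $m$ of full support that is finite on bounded sets.

Ohta's condition MCP(0,n) [11] provides the following. For each $x\in X$ and each Borel set $A$ with $0<m(A)<\infty$, there is a random constant-speed minimizing geodesic $\gamma:[0,1]\to X$, with $\gamma(0)=x$ and $\gamma(1)\in A$, such that

$$
t^n\,m(A)\,\mathbb Ef(\gamma(t))\le\int_Xf\,dm\qquad\text{for all Borel }f\ge0\text{ and }0<t\le1. \tag{10}
$$

For Lipschitz $u$, put $|Du|(y)=\limsup_{z\to y}|u(z)-u(y)|/d(z,y)$.

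**Theorem 5.** *Let $(X,d,m)$ satisfy MCP(0,n), let $p>n$, and suppose that $V=\lim_{R\to\infty}R^{-n}m(B(x,R))$ is positive. Define $T$ and $C$ from $n,p,V$ as in Section 1. Then (1) and (2) hold for all Lipschitz $u$ with bounded support, and both constants are sharp.*

*Proof.* Fix any $x\in X$ and $\kappa>1$. Take $R$ so large that $\operatorname{supp}u\subset B(x,R)$ and the annulus $A=\{R\le d_x<\kappa R\}$ has positive measure. Let $\gamma$ be as in (10), and let $\hat\gamma$ be its unit-speed reparametrization. Its length $\ell$ lies in $[R,\kappa R)$.

Since $\gamma(t)\in A_t=\{tR\le d_x<t\kappa R\}$, we may apply (10) to $f\mathbf 1_{A_t}$ without changing its left side. Integrate the result over $(0,1]$ against $dt/t$. Each point of $X$ belongs to $A_t$ for a set of $t$ of $dt/t$-measure at most $\log\kappa$. With the substitution $r=t\ell$, this gives

$$
\log\kappa\int_Xf\,dm\ \ge\ m(A)\,\mathbb E\int_0^1f(\gamma(t))\,t^{n-1}dt\ \ge\ \frac{m(A)}{(\kappa R)^n}\,\mathbb E\int_0^Rf(\hat\gamma(r))\,r^{n-1}dr .
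$$

This is (5) on the interval $[0,R]$, with $V$ replaced by

$$
V_{\kappa,R}=\frac{m(A)}{n(\kappa R)^n\log\kappa}.
$$

The function $g=u\circ\hat\gamma$ vanishes at $R$, and $|g'|\le|Du|\circ\hat\gamma$ a.e. on $[0,R]$. Extend it by zero beyond $R$. Lemma 3 and the averaging in Section 2.3 are valid for all real $1<n<p$ and all $V>0$. They bound $|u(x)|$ by the right sides of (1) and (2), with $V_{\kappa,R}$ in place of $V$. Finally,

$$
\lim_{\kappa\downarrow1}\lim_{R\to\infty}V_{\kappa,R}=\lim_{\kappa\downarrow1}V\,\frac{1-\kappa^{-n}}{n\log\kappa}=V .
$$

As $x$ was arbitrary, (1) and (2) follow. The test-function argument of Section 2.4 uses only the definition of $V$, so it proves sharpness here too. ∎

The isoperimetric inequality used in [9] has the constant $nV^{1/n}$. That inequality is false in general under MCP(0,n): Cavalletti and Manini [3] showed that the optimal constant for essentially non-branching spaces in this class is the smaller number $(nV)^{1/n}$. Thus the sharp Morrey–Sobolev inequalities hold even on spaces where the isoperimetric input of the earlier proofs fails. For other recent work on sharp interpolation inequalities under curvature-dimension conditions, see [4].
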